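\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\titre}[1]{\medskip \noindent \textbf{#1}}
\newcommand{\ite}{\par\smallskip \noindent $\bullet$ }
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\inl}{in}
\DeclareMathOperator{\outl}{out}

\title[Well-labelled paths with flaws and matchings]{A bijection between well-labelled paths with flaws and pairs of matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{well-labelled path} is a lattice path with steps $-1,0,+1$ whose points carry distinct labels, decreasing along up steps and increasing along down steps. Bernardi, Duplantier and Nadeau found a bijection between matchings and the well-labelled paths that never go below the axis. We extend it to all well-labelled paths, keeping track of the horizontal steps and of the number of \emph{flaws}, which measures the time spent below the axis. For permutations, this provides the bijection suggested by Fang et al.\ for their arcsine conjecture, which Tang recently proved by a probabilistic argument.

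The construction applies to any rule giving signs to signed words that is odd and stable under concatenation. It thus proves bijectively a non-commutative form of Sparre Andersen's arcsine law. By a separate algebraic argument, we refine the enumeration by inversions, and show that a walk with stationary one-dependent steps $\pm1$ obeys the exact arcsine law if and only if it is symmetric.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{well-labelled path} on a set of $n$ integers is a pair $P=(\pp,\si)$, where $\si=\si_1\ldots\si_n$ lists these integers in some order and $\pp=p_1\ldots p_{n-1}$ is a sequence of steps in $\{-1,0,+1\}$. The step $p_i=+1$ is allowed only if $\si_i>\si_{i+1}$, and the step $p_i=-1$ only if $\si_i<\si_{i+1}$. The $i$th point of $P$ has label $\si_i$ and \emph{height} $p_1+\cdots+p_{i-1}$. The path is \emph{positive} if no height is negative; the empty path counts as positive. A permutation of $[n]=\{1,\ldots,n\}$ will be identified with the only path without horizontal steps that it labels.

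Erasing the non-horizontal steps breaks a path into \emph{plateaus}, which may be single points. We call \emph{flaw} a plateau whose height is odd and negative; see Figure~\ref{fig:example}. The positive paths are those without flaws. More generally, every non-horizontal step touches exactly one plateau of odd height, so that a path with $s$ non-horizontal steps below the axis has $\lceil s/2\rceil$ flaws.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.6]
\draw[gray] (0,0)--(7,0) (10,0)--(13,0) (15,0)--(18,0);
\draw[thick] (0,0)--(1,-1)--(2,0)--(3,-1)--(4,0)--(5,1)--(6,0)--(7,0);
\draw[thick] (10,0)--(11,1)--(12,0)--(13,1);
\draw[thick] (15,0)--(16,1)--(17,0)--(18,0);
\foreach \x/\y/\lab in {0/0/1,1/-1/4,2/0/3,3/-1/6,4/0/5,5/1/2,6/0/8,7/0/7,10/0/4,11/1/1,12/0/5,13/1/2,15/0/6,16/1/3,17/0/8,18/0/7}
 {\fill (\x,\y) circle (3pt); \node[above=2pt] at (\x,\y) {\small $\lab$};}
\node at (8.5,0) {$\longmapsto$};
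\end{tikzpicture}
\end{center}
\caption{A path with seven plateaus and two flaws, and the pair of positive paths associated with it.}\label{fig:example}
\end{figure}

Bernardi, Duplantier and Nadeau \cite{BDN} constructed a bijection between positive paths on $[n]$ and matchings on $[2n]$, and used it to count positive paths by horizontal steps. Here we remove the positivity assumption. Our main result (Theorem~\ref{thm:main}) is an explicit bijection between paths with $j$ flaws and pairs of positive paths, the first of which has $2j$ plateaus. It preserves the number of horizontal steps and leaves positive paths unchanged. It therefore yields a bijection with pairs of matchings whose case $j=0$ is the bijection of \cite{BDN}. The number of paths on $[n]$ with $k$ horizontal steps and $j$ flaws is
\begin{equation}\label{eq:count}
\frac{n!}{4^r}\binom{n-1}{k}\binom{2j}{j}\binom{2r-2j}{r-j},\qquad\text{where } 0\le j\le r=\left\lfloor\frac{n-k}{2}\right\rfloor .
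\end{equation}
We also refine this enumeration by inversions (Corollary~\ref{cor:inv}). For instance, let $b_{n,j}(q)$ be the sum of $q^{\inv(\si)}$ over the permutations $\si$ of $[n]$ with $j$ flaws, and let $b_n(q)=b_{n,0}(q)$. Then
\begin{equation}\label{eq:q}
b_{n,j}(q)=\binom{n}{2j}_{\!q}\;q^{\binom{2j}{2}}\,b_{2j}(1/q)\;b_{n-2j}(q).
\end{equation}

The results of \cite{BDN} have been continued in two directions. The first refines the count of positive, or \emph{ballot}, permutations. Their distribution by descents was conjectured by Spiro \cite{Spiro} and established by Wang and Zhao \cite{WZ}. Lin, Wang and Zhao \cite{LWZ} gave a bijective proof, which also records peaks and extends to positive paths. The second direction, which is ours, allows the path to cross the axis. Permutations whose path ends on the axis satisfy a Chung--Feller theorem \cite{BS}. For unrestricted permutations of odd size, Fang et al.\ \cite{Fang} conjectured the case $q=1$ of \eqref{eq:q}, that is, the case $k=0$ of \eqref{eq:count}. They pointed out that it calls for a bijection with pairs of positive permutations, and that sorting the excursions does not give one. Tang \cite{Tang} recently proved the conjectured formula; see also \cite{Fib}. The descents of a uniform permutation can be expressed through sums of independent uniform variables \cite{Stanley}, and this reduces the formula to Sparre Andersen's arcsine law for random walks \cite{SA}. To our knowledge the bijection, the case of \eqref{eq:count} with both flaws and horizontal steps, and the $q$-analogue are new.

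Bijective proofs of Sparre Andersen's theorems usually rearrange the steps of a walk, using that a sum does not depend on the order of its terms (see \cite{FS} for an algebraic treatment). The height of a well-labelled path does depend on the order of its pieces. We are thus led to a version of the arcsine law in which no commutativity is assumed (Theorem~\ref{thm:Phi}), and which also applies to random homeomorphisms of the line.

Section~\ref{sec:decomposition} introduces signed words and sign rules, encodes paths by such words, and derives \eqref{eq:count} from a generating function. The bijections are built in Section~\ref{sec:bijections}. Section~\ref{sec:weights} proves an exponential formula for weighted paths. Section~\ref{sec:corollaries} draws the consequences for permutations, inversions and random walks.

\section{Decomposition of signed words and of paths}\label{sec:decomposition}
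We first isolate the two properties of the height on which the bijections rest, and obtain the counting formula from them. Throughout, $(-1)!!=1$.

\subsection{Decomposition of signed words.}
Let $I$ be a finite set of \emph{letters}. Each letter $a$ has two versions $a$ and $\bar a$, with $\bar{\bar a}=a$. A \emph{signed word} is a sequence $w=w_1\ldots w_m$ in which each letter appears at most once, in one of its versions. Its length is $|w|=m$ and its \emph{mirror} is $\bar w=\bar w_m\ldots\bar w_1$. We write $\mW(I)$ for the set of signed words using all the letters of $I$.

A \emph{sign rule} gives each non-empty signed word $w$ a sign $\eps(w)=\pm1$ in such a way that
\begin{itemize}
\item[(S1)] $\eps(\bar w)=-\eps(w)$,
\item[(S2)] if $u$ and $v$ are positive and have no letter in common, then $uv$ is positive.
\end{itemize}
These are the axioms of the positive cone of a left-ordered group, restricted to words without repeated letters. By (S1), a concatenation of negative words is negative. We denote by $\nu(w)$ the number of negative non-empty prefixes of $w$.

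The \emph{cuts} of $w=w_1\ldots w_m$ are its $m+1$ factorisations $w=w'w''$, numbered $0,\ldots,m$ by the length of $w'$. For cuts $i<l$, we set $i\prec l$ if $w_{i+1}\ldots w_l$ is positive, and $l\prec i$ otherwise. The \emph{rank} of a cut $l$ is the number of cuts $i\prec l$.

\begin{prop}\label{prop:rank}
The relation $\prec$ is a total order, so that $w$ has exactly one cut of each rank $0,\ldots,|w|$. The rank of the cut $w=w'w''$ is $\nu(\ov{w'})+\nu(w'')$.
\end{prop}

\begin{proof}
Any two cuts are comparable in exactly one way, so it is enough to exclude cycles of length three. Such a cycle would give two adjacent factors of the same sign whose concatenation has the other sign, which is impossible.

The smaller cuts lying to the right of the cut $w'w''$ correspond to the negative prefixes of $w''$. Those lying to its left correspond to the positive suffixes of $w'$, hence by (S1) to the negative prefixes of $\ov{w'}$.
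\end{proof}

\begin{cor}\label{cor:arcsine}
For any sign rule on a set $I$ of $r$ letters and $0\le j\le r$, the number of words $w\in\mW(I)$ such that $\nu(w)=j$ is
\[
\binom rj(2j-1)!!\,(2r-2j-1)!!=2^r\,r!\,\al_{r,j},\qquad\text{where } \al_{r,j}=\frac1{4^r}\binom{2j}{j}\binom{2r-2j}{r-j}.
\]
\end{cor}

\begin{proof}
Take commuting variables $x_a$, $a\in I$, with $x_a^2=0$, and let $X$ be their sum. Let $x_w$ be the product of the variables of the letters of $w$, and let $F=\sum_w t^{\nu(w)}x_w$, the sum being over all signed words. Applying Proposition~\ref{prop:rank} to the words $\bar uv$ gives
\[
F^2=\sum_w(1+t+\cdots+t^{|w|})\,x_w=\frac1{(1-2X)(1-2tX)}.
\]
Since $F$ has constant term $1$, it equals $(1-2X)^{-1/2}(1-2tX)^{-1/2}$. It remains to extract the coefficient of $t^j\prod_a x_a$.
\end{proof}

The numbers $\al_{r,j}$ form the \emph{discrete arcsine law}. When the letters are real numbers and $\eps$ is the sign of the sum, Corollary~\ref{cor:arcsine} is due to Sparre Andersen \cite{SA}. In that case and for $t=0$, the proof above is the decomposition at an extremum of \cite{DDG,BB}. A splitting argument of this kind is also used in \cite{Fib}, where it is observed that the positions of Tang's random walk can be compared in terms of the permutation.

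\titre{Remark.} Condition (S2) cannot be weakened. Assume only (S1), and treat two disjoint positive words $u,v$ as letters. Exactly one of $u\bar v$ and $v\bar u$ is positive, so there are $3$ arrangements without a negative prefix only if both $uv$ and $vu$ are positive. Thus, given (S1), the formula holds for all alphabets made of disjoint signed words if and only if (S2) holds.

\subsection{Decomposition of well-labelled paths.}
A non-horizontal step is determined by the labels at its ends. Hence a well-labelled path is the same thing as a sequence of plateaus, that is, of non-empty words of labels in which no label occurs twice. For paths $P,Q$ on disjoint sets, we denote by $PQ$ the path made of the plateaus of $P$ followed by those of $Q$. We denote by $\bar P$ the path $P$ read from right to left, with labels $\si_n\ldots\si_1$ and steps $-p_{n-1},\ldots,-p_1$. It is well-labelled, and $\ov{PQ}=\bar Q\bar P$. The final height $h$ of non-empty paths satisfies
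\begin{equation}\label{eq:h}
h(\bar P)=-h(P),\qquad h(PQ)=h(P)+h(Q)\pm1 .
\end{equation}

A \emph{domino} is a path with two plateaus. Exactly one of the dominoes $D$ and $\bar D$ has final height $+1$, and we call it \emph{rising}. Every path factors uniquely as $P=D_1\cdots D_rE$, where the $D_i$ are dominoes and $E$ has at most one plateau. The \emph{type} of $P$ is the pair $(I,E)$, where $I$ is the set of the rising versions of $D_1,\ldots,D_r$. We regard $I$ as a set of letters, and a signed word on $I$ as a path.

\begin{prop}\label{prop:domino}
The paths of type $(I,E)$ are the paths $wE$ with $w\in\mW(I)$. The sign of $h$ is a sign rule on $I$, and $wE$ has $\nu(w)$ flaws.
\end{prop}

\begin{proof}
The first claim restates the definition. A non-empty product of dominoes has an odd number of non-horizontal steps, so its final height is odd, hence non-zero. Conditions (S1) and (S2) now follow from \eqref{eq:h}. Lastly, the plateaus of odd height in $wE$ are the second plateaus of the dominoes, and their heights are the final heights of the non-empty prefixes of $w$.
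\end{proof}

\begin{cor}\label{cor:count}
For $n\ge1$, the number of well-labelled paths on $[n]$ with $k$ horizontal steps and $j$ flaws is given by \eqref{eq:count}.
\end{cor}

\begin{proof}
There are $n!\binom{n-1}{k}$ paths with $k$ horizontal steps. They have $n-k$ plateaus, hence $r$ dominoes. The type determines $k$, and within each type a proportion $\al_{r,j}$ of the paths have $j$ flaws.
\end{proof}

\section{Bijections with coloured matchings}\label{sec:bijections}
The proof of Corollary~\ref{cor:arcsine} takes a square root, and so does not provide a bijection. We now construct one. We fix a totally ordered set $I$ of $r$ letters and a sign rule on $I$; subsets of $I$ inherit the order and the rule.

\subsection{A bijection on signed words}
Suppose $r\ge1$ and let $a$ be the largest letter. Each $w\in\mW(I)$ has the form $u\,a\,v$ or $u\,\bar a\,v$. We set
\[
\mu(u\,a\,v)=\nu(u),\qquad \mu(u\,\bar a\,v)=\nu(u)+|v|+1 .
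\]
This would be the number of negative prefixes if the letter $a$ outweighed all the others. We shall turn $\nu$ into $\mu$ by a sequence of \emph{flips}, each replacing a prefix by its mirror. If the letters were real numbers, one could let $a$ increase to infinity and flip a prefix whenever its sum crosses zero. The following definition imitates this process using ranks only.

\titre{Definition of bijection $\Theta$.} Given a word $w\in\mW(I)$, let $j=\nu(w)$. Keeping this value of $j$, repeat the following operation as long as $\mu(w)\neq j$.
\begin{itemize}
\item[(i)] If $w=u\,a\,v$, take the cut $v=v'v''$ of $v$ of rank $j-\nu(u)-1$, and replace $w$ by $\ov{v'}\,\bar a\,\bar u\,v''$.
\item[(ii)] If $w=u\,\bar a\,v$, take the cut $v=v'v''$ of $v$ of rank $j-\nu(u)$, and replace $w$ by $\ov{v'}\,a\,\bar u\,v''$.
\end{itemize}
The image under $\Theta$ is the last word obtained.

\medskip
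A flip need not preserve $\nu$, and it is not obvious that the procedure stops. We prove this by following paths in a graph of degree at most two, as in the involution principle \cite{GM} or in Thomason's argument on Hamiltonian paths \cite{Thomason}.

\begin{prop}\label{prop:Theta}
The mapping $\Theta$ is well defined. For every $j$, it is a bijection from $\{w\in\mW(I):\nu(w)=j\}$ to $\{w\in\mW(I):\mu(w)=j\}$.
\end{prop}

\begin{proof}
Fix $j$. For $w=u\,a\,v$ or $w=u\,\bar a\,v$ in $\mW(I)$, we write $d=j-\nu(u)$. We define a directed graph $G_j$ whose vertices are the words such that $0\le d\le|v|+1$. These include all the words with $\nu(w)=j$ or $\mu(w)=j$. Consider a triple $(\al,\be,\ga)$ of possibly empty signed words such that $\al\be\ga\in\mW(I\setminus\{a\})$. It defines the edge
\[
\begin{array}{ll}
\al\,a\,\bar\be\,\ga\ \longrightarrow\ \be\,\bar a\,\bar\al\,\ga &\quad\text{if }\nu(\al)+\nu(\be)+\nu(\ga)=j-1,\\[3pt]
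\al\,a\,\bar\be\,\ga\ \longleftarrow\ \be\,\bar a\,\bar\al\,\ga &\quad\text{if }\nu(\al)+\nu(\be)+\nu(\ga)=j,
\end{array}
\]
and no edge otherwise. The \emph{sign} of this edge is $\eps(\al\,a\,\bar\be)$.

\ite We first describe the edges at a word $w$. If $w=u\,a\,v$, they come from triples with $\al=u$ and $\bar\be\ga=v$. By Proposition~\ref{prop:rank}, this cut of $v$ has rank $\nu(\be)+\nu(\ga)$. Hence the cut of rank $d-1$, if it exists, gives an outgoing edge, the cut of rank $d$, if it exists, gives an incoming edge, and there is no other edge. If $w=u\,\bar a\,v$, the triples satisfy $\be=u$ and $\bar\al\ga=v$. The cut of rank $d-1$ then gives the incoming edge, and the cut of rank $d$ the outgoing edge.

In particular, both ends of each edge are vertices, and the components of $G_j$ are directed paths (possibly single vertices) and directed cycles. A vertex has no outgoing edge exactly when $w=u\,a\,v$ and $d=0$, or $w=u\,\bar a\,v$ and $d=|v|+1$, that is, exactly when $\mu(w)=j$. At any other vertex, operation (i) or (ii) is defined and follows the outgoing edge.

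\ite We now compare the signs of the edges at a vertex $w$. For $0\le\rho\le|v|$, let $s_\rho$ be the sign of the prefix of $w$ ending at the cut of $v$ of rank $\rho$. Put $s_{-1}=-1$ and $s_{|v|+1}=+1$. The order on the cuts of $v$ is a restriction of the total order on the cuts of $w$, and a prefix is positive when it ends at a cut greater than the cut $0$ of $w$. So the sequence $(s_\rho)$ is weakly increasing. Since $\nu(w)-\nu(u)$ is the number of negative terms among $s_0,\ldots,s_{|v|}$, we have $\nu(w)=j$ if and only if $s_{d-1}<s_d$.

Let $\inl(w)$ be the sign of the incoming edge, or $+1$ if there is none. Let $\outl(w)$ be the sign of the outgoing edge, or $-1$ if there is none. As $\be\,\bar a\,\bar\al$ is the mirror of $\al\,a\,\bar\be$, condition (S1) gives
\[
(\inl(w),\outl(w))=\begin{cases}(s_d,\ s_{d-1})&\text{if } w=u\,a\,v,\\ (-s_{d-1},\ -s_d)&\text{if } w=u\,\bar a\,v.\end{cases}
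\]
In both cases, $\inl(w)-\outl(w)=s_d-s_{d-1}$ equals $2$ if $\nu(w)=j$, and $0$ otherwise.

\ite The sum of $\inl(w)-\outl(w)$ over a component telescopes. It equals $0$ for a cycle and $2$ for a path. Thus no cycle contains a word with $\nu(w)=j$, and each path contains exactly one. The mapping $\Theta$ sends this word to the end of its path, and the ends of the paths are the words with $\mu(w)=j$.
\end{proof}

The inverse of $\Theta$ is computed by following the edges of $G_j$ backwards until a word with $\nu(w)=j$ is met.

\subsection{Bijection between signed words and coloured matchings}
Consider a matching on the $2r$ elements of $I\cup\bar I$. Its union with the matching made of the pairs $\{b,\bar b\}$ splits into alternating cycles, which we call \emph{loops}. A \emph{coloured matching} is a matching in which each loop is black or white; a letter takes the colour of its loop.

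For a non-empty signed word $y=y_1\ldots y_m$, let $L(y)$ be the loop formed by the pairs $\{y_1,\bar y_2\},\ldots,\{y_{m-1},\bar y_m\},\{y_m,\bar y_1\}$. The loop and the first element $y_1$ determine $y_2,\ldots,y_m$ in turn. Hence a loop through the letter $a$ equals $L(y)$ for exactly one word $y$ beginning with $a$, and for exactly one beginning with $\bar a$.

\titre{Definition of bijection $\Phi$.} The empty word is sent to the empty matching. Otherwise, let $a$ be the largest letter of $w$, and write $\Theta(w)=uy$, where $y$ begins with $a$ or $\bar a$. Then $\Phi(w)$ consists of $\Phi(u)$ and of the loop $L(y)$, which is white if $y$ begins with $a$ and black if $y$ begins with $\bar a$.

\begin{thm}\label{thm:Phi}
For any sign rule, $\Phi$ is a bijection between $\mW(I)$ and the coloured matchings on $I\cup\bar I$. The number of black letters of $\Phi(w)$ is $\nu(w)$.
\end{thm}

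\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. In a coloured matching, the loop through $a$ and its colour correspond to a unique word $y$. By induction, the other loops correspond to a unique word $u$ on the remaining letters. By Proposition~\ref{prop:Theta}, there is a unique $w$ such that $\Theta(w)=uy$. The number of black letters is $\nu(u)$ if $y$ begins with $a$, and $\nu(u)+|y|$ otherwise. In both cases it equals $\mu(uy)=\nu(w)$.
\end{proof}

\noindent\textbf{Remark.} Few flips are needed. If $\nu(w)=0$, then $\Theta$ makes at most one: either $w=u\,a\,v$ and $\mu(w)=0$, or operation (ii) uses a cut of rank $0$, for which $\nu(\ov{v'})=0$. In general, each of the $\binom{r+1}{2}2^{r-1}(r-1)!$ triples $(\al,\be,\ga)$ defines an edge in two of the graphs $G_j$, and each edge is followed for at most one initial word. So $\Theta$ makes at most $(r+1)/2$ flips on average over $\mW(I)$. If $w$ is uniform then so is $\Theta(w)=uy$; thus $|u|$ is uniform in $\{0,\ldots,r-1\}$, and $u$ is uniform given its letters. By induction, $\Phi$ makes at most $(r+1)/2+(r-1)<2r$ flips on average.

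\subsection{Bijections for well-labelled paths}
We now apply $\Phi$ to the sign rule of Proposition~\ref{prop:domino}, ordering the dominoes by their largest labels.

\titre{Definition of bijection $\Omega$.} Write the path as $P=wE$ and compute $\Phi(w)$. Let $w'$ be the word whose image under $\Phi$ consists of the black loops of $\Phi(w)$, recoloured white. Let $w''$ be the word whose image consists of the white loops of $\Phi(w)$. Then $\Omega(P)=(w',\,w''E)$.

\medskip
For example, the path of Figure~\ref{fig:example} has rising dominoes $A=41$, $B=52$, $C=63$, and factors with $w=\bar A\bar CB$ and $E=87$. Here $j=2$, and $\Theta$ performs the flips
\[
\bar A\,\bar C\,B\ \longrightarrow\ \bar B\,C\,A\ \longrightarrow\ \bar C\,B\,A\ \longrightarrow\ \bar A\,\bar B\,C .
\]
This gives the white loop $L(C)$. The word $\bar A\bar B$ gives the black loops $L(\bar B)$ and $L(\bar A)$ without further flips. Hence $w'=AB$ and $w''=C$.

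\begin{thm}\label{thm:main}
For all $n\ge1$ and $j\ge0$, the mapping $\Omega$ is a bijection between
\ite well-labelled paths $P$ on $[n]$ with $j$ flaws,
\ite ordered pairs $(P',P'')$ of positive paths on complementary subsets of $[n]$ such that $P'$ has $2j$ plateaus.

\smallskip\noindent
Up to reversal, the plateaus of $P'$ and $P''$ are those of $P$; in particular the number of horizontal steps is preserved. If $P$ is positive, then $P'$ is empty and $P''=P$.
\end{thm}

\begin{proof}
Fix a type $(I,E)$. By Theorem~\ref{thm:Phi}, applied to $I$ and to its subsets, the mapping $w\mapsto(w',w'')$ is a bijection from the words of $\mW(I)$ with $\nu(w)=j$ to the pairs of words on complementary subsets of $I$ with $|w'|=j$ and $\nu(w')=\nu(w'')=0$. By Proposition~\ref{prop:domino}, the resulting pairs $(w',w''E)$ are exactly the pairs $(P',P'')$ of the statement for which $P'P''$ has type $(I,E)$. Taking the union over all types proves that $\Omega$ is a bijection. Dominoes are only permuted and reversed, whence the claim on plateaus. If $j=0$, all loops are white and $w''=w$.
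\end{proof}

Call \emph{mixed} a pair $\{i,l\}$ of a matching on $[2m]$ such that $i\le m<l<2m$. By \cite[Theorems 9 and 12]{BDN}, positive paths on $[m]$ with $k$ horizontal steps are in bijection with matchings on $[2m]$ having $k$ mixed pairs. Applying that bijection to $P'$ and $P''$, after relabelling them in an order-preserving way, gives the extension announced in the introduction.

\begin{cor}
Well-labelled paths on $[n]$ with $k$ horizontal steps and $j$ flaws are in bijection with the triples made of a set $S\subseteq[n]$, a matching on $[2|S|]$ and a matching on $[2n-2|S|]$, such that the first matching has $|S|-2j$ mixed pairs and the two together have $k$. For $j=0$ the set $S$ is empty, and the bijection is that of \cite{BDN}.
\end{cor}

Another sign rule leads to a single matching on $2n$ elements, and counts points instead of flaws.

\begin{thm}\label{thm:points}
For $n\ge1$, the pairs $(P,\theta)$ made of a well-labelled path $P$ on $[n]$ and a level $\theta\in\{0,1\}$ are in bijection with the coloured matchings on $[n]\cup\ov{[n]}$. The number of points of height less than $\theta$ becomes the number of black letters.
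\end{thm}

\begin{proof}
For a non-empty signed word $w$ on $[n]$, let $\eta(w)$ be the number of descents of the underlying unsigned word minus the number of bars. Then $\eta(\bar w)=-1-\eta(w)$, and $\eta(uv)-\eta(u)-\eta(v)$ is $0$ or $1$. Declaring $w$ positive when $\eta(w)\ge0$ therefore defines a sign rule.

Let $d_i=1$ if $\si_i>\si_{i+1}$ and $d_i=0$ otherwise. The pair $(\pp,\si)$ is well-labelled if and only if $p_i\in\{d_i-1,d_i\}$ for all $i$. Put a bar on $\si_1$ if $\theta=1$, and on $\si_{i+1}$ if $p_i=d_i-1$. This is a bijection from the pairs $(P,\theta)$ to $\mW([n])$, under which the $i$th point has height $\eta(w_1\ldots w_i)+\theta$. We conclude by Theorem~\ref{thm:Phi}.
\end{proof}

There is no black letter exactly when $\theta=0$ and $P$ is positive. So Theorem~\ref{thm:points} contains a bijection between positive paths and matchings that is independent of \cite{BDN}.

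\section{Weighted paths}\label{sec:weights}
Flips do not preserve inversions, so the $q$-analogue needs another argument. We encode the non-horizontal steps of a path by a binary word $\xi$, writing $1$ for an up step and $0$ for a down step. We denote by $\|\xi\|$ the number of ones in $\xi$. The number of flaws, written $\nu(\xi)$, is the number of indices $i\ge1$ such that $2i-1\le|\xi|$ and $\xi_1+\cdots+\xi_{2i-1}<i$.

Let $K$ be a commutative $\QQ$-algebra. A mapping $\phi$ from binary words to $K$ is a \emph{multiplicative weight} if
\begin{equation}\label{eq:mult}
\phi(\xi\,0\,\zeta)+\phi(\xi\,1\,\zeta)=\phi(\xi)\,\phi(\zeta)
\end{equation}
for all words $\xi,\zeta$, possibly empty. By induction on the number of ones, such a weight is determined by the values $c_m=\phi(0^{m-1})$ for $m\ge1$, as is well known for one-dependent processes \cite{BDF}. We fix $\phi$ and put $c_0=1$.

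\subsection{An algebra attached to the weight}
We shall represent $\phi$ by a formal random walk, whose ``distributions'' belong to the commutative ring $K[y,z,z^{-1}]$. Define
\[
e_0=1,\qquad e_{m+1}=y\,(e_m-z\,c_m)\quad\text{for } m\ge0 .
\]
For $m\ge1$, the element $e_m$ has degree $m$ in $y$, and its leading coefficient $1-z$ is not a zero divisor. So the elements $z^ie_m$, for $i\in\mathbb Z$ and $m\ge1$, are linearly independent over $K$. Let $R$ be their span, and let $V$, $R^+$ and $R^-$ be the spans of those with $i=0$, $i\ge0$ and $i<0$ respectively. We denote by $\pi^+$ and $\pi^-$ the projections of $R=R^+\oplus R^-$, and by $\chi$ the linear form on $R$ such that $\chi(z^ie_m)=c_m$.

\begin{prop}\label{prop:algebra}
The modules $R$, $R^+$ and $R^-$ are closed under multiplication, and $\chi(ff')=\chi(f)\chi(f')$ for all $f,f'\in R$.
\end{prop}

\begin{proof}
For $i,l\ge0$, two uses of the recurrence give
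\[
e_{i+1}e_l-e_ie_{l+1}=yz\,(c_le_i-c_ie_l)=z\,(c_le_{i+1}-c_ie_{l+1}).
\]
Summing these identities with $i+l$ fixed, we obtain for $m,l\ge1$
\begin{equation}\label{eq:product}
e_me_l=e_{m+l}+z\sum_{i=0}^{m-1}\left(c_{m+l-1-i}\,e_{i+1}-c_i\,e_{m+l-i}\right).
\end{equation}
Hence $z^iV\cdot z^{i'}V\subseteq z^{i+i'}V+z^{i+i'+1}V$. Both exponents are non-negative if $i,i'\ge0$, and both are negative if $i,i'<0$, which proves the first claim. When $\chi$ is applied to \eqref{eq:product}, the sum telescopes and leaves $\chi(e_me_l)=c_mc_l$. The second claim follows, since $\chi(zf)=\chi(f)$.
\end{proof}

Define linear maps $T_0,T_1$ on $V$ by $T_0e_m=e_{m+1}$ and $T_1e_m=c_me_1-e_{m+1}$. For all $f\in V$ we have
\begin{equation}\label{eq:T}
e_1f=T_0f+z\,T_1f,\qquad T_0f+T_1f=\chi(f)\,e_1,
\end{equation}
the first identity being the case $m=1$ of \eqref{eq:product}. For a binary word $\xi=\xi_1\ldots\xi_m$, let $f_\xi=T_{\xi_m}\cdots T_{\xi_1}e_1$. The second identity shows that $f_{\xi0\zeta}+f_{\xi1\zeta}=\chi(f_\xi)f_\zeta$. So $\xi\mapsto\chi(f_\xi)$ is a multiplicative weight. It agrees with $\phi$ on the words $0^{m-1}$, and therefore
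\begin{equation}\label{eq:chi}
\chi(f_\xi)=\phi(\xi)\quad\text{for all }\xi .
\end{equation}

\subsection{The exponential formula}
Let $\phi_r^+$ (resp.\ $\phi_r^-$) be the total weight of the words $\xi$ of length $2r-1$ with $\|\xi\|\ge r$ (resp.\ $\|\xi\|<r$). These are the words ending above (resp.\ below) the axis. With Proposition~\ref{prop:algebra} at hand, we can follow the algebraic approach to fluctuation identities that goes back to Baxter \cite{Baxter}.

\begin{thm}\label{thm:exp}
For any multiplicative weight $\phi$,
\[
1+\sum_{r\ge1}x^r\sum_{|\xi|=2r-1}\phi(\xi)\,t^{\nu(\xi)}=\exp\Big(\sum_{r\ge1}\frac{x^r}{r}\,\big(\phi_r^++t^r\phi_r^-\big)\Big).
\]
\end{thm}

\begin{proof}
Let $g=z^{-1}e_1^2\in R$. Define $F_0=1$ and $F_r=(\pi^++t\pi^-)(gF_{r-1})$, where linear maps act coefficientwise in $t$ (and below in $x$). By \eqref{eq:T} and induction on $r\ge1$,
\begin{equation}\label{eq:gF}
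g^r=\sum_{|\xi|=2r-1}z^{\|\xi\|-r}f_\xi,\qquad F_r=\sum_{|\xi|=2r-1}t^{\nu(\xi)}z^{\|\xi\|-r}f_\xi .
\end{equation}
Indeed, the $r$th application of $\pi^++t\pi^-$ multiplies a term by $t$ exactly when $\|\xi\|<r$.

Now let $\Lambda(x)=\sum_{r\ge1}g^rx^r/r=-\log(1-gx)$ and $H=\exp\big(\pi^+\Lambda(x)+\pi^-\Lambda(tx)\big)$. Then
\[
(1-gx)H=\exp\big(\pi^-\Lambda(tx)-\pi^-\Lambda(x)\big),\qquad (1-tgx)H=\exp\big(\pi^+\Lambda(x)-\pi^+\Lambda(tx)\big).
\]
By Proposition~\ref{prop:algebra}, the series $H-1$ has coefficients in $R$, the series $(1-gx)H-1$ in $R^-$, and the series $(1-tgx)H-1$ in $R^+$. Hence $\pi^+(H-1)=x\,\pi^+(gH)$ and $\pi^-(H-1)=tx\,\pi^-(gH)$. Adding these equations gives $H=1+x(\pi^++t\pi^-)(gH)$, so that $H=\sum_{r\ge0}F_rx^r$.

Finally, extend $\chi$ to an algebra homomorphism on $K\oplus R$ by $\chi(1)=1$; the sum is direct because the elements of $R$ are multiples of $y$. Applying $\chi$ to the two expressions of $H$, and using \eqref{eq:chi} and \eqref{eq:gF}, proves the theorem.
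\end{proof}

\noindent\textbf{Remark.} Taking $g=z^{-d}e_1^{\ell}$, for integers $d$ and $\ell\ge1$, gives the same formula for other slopes. The words then have length $\ell r-1$, a flaw is an index $i$ with $\xi_1+\cdots+\xi_{\ell i-1}<di$, and $\phi^\pm_r$ are defined by comparing $\|\xi\|$ with $dr$.

\section{Enumerative and probabilistic corollaries}\label{sec:corollaries}
We begin with permutations. Let $b_n$ be the number of positive permutations of $[n]$, with $b_0=1$.

\begin{cor}\label{cor:perm}
The permutations of $[n]$ with $j$ flaws are in bijection with the pairs of positive permutations of complementary subsets of $[n]$ of sizes $2j$ and $n-2j$. Their number is $\binom{n}{2j}b_{2j}b_{n-2j}$.

For $n$ even, they are also in bijection with the ordered pairs of matchings on $[n]$ whose union has each cycle coloured black or white, with $2j$ points on black cycles.
\end{cor}

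\begin{proof}
The first bijection is the restriction of $\Omega$ to paths without horizontal steps. For the second, note that the type of a permutation of even size amounts to a matching on $[n]$, whose pairs are the dominoes. Identifying each element of $I\cup\bar I$ with its last label, $\Phi$ provides the second matching and the colours.
\end{proof}

For $n$ odd, the first statement is the bijection suggested in \cite{Fang}. For $j=0$, the second one explains the square in the formula $b_n=[(n-1)!!]^2$ of \cite{BDN}, with at most one flip per cycle.

We turn to inversions. Call a path \emph{negative} if none of its heights is positive. The inversions of a path are those of its word of labels, and the inversions of a pair $(P',P'')$ are those of $P'P''$. We write $[n]_q!=\prod_{i=1}^n(1+q+\cdots+q^{i-1})$ and $\binom{n}{m}_q=[n]_q!/([m]_q!\,[n-m]_q!)$.

\begin{cor}\label{cor:inv}
For all $n\ge1$ and $j\ge0$, the numbers of inversions and of horizontal steps have the same joint distribution on
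\ite well-labelled paths on $[n]$ with $j$ flaws,
\ite pairs $(P',P'')$ of paths on complementary subsets of $[n]$ such that $P'$ is negative with $2j$ plateaus and $P''$ is positive.

\smallskip\noindent
In particular \eqref{eq:q} holds. Moreover $b_{2r+1}(q)=(1+q+\cdots+q^{2r})\,b_{2r}(q)$ and
\[
\sum_{r\ge0}b_{2r}(q)\frac{x^r}{[2r]_q!}=\exp\Big(\sum_{r\ge1}\frac{x^r}{r\,[2r]_q!}\sum_{\substack{\si\in\mathfrak S_{2r}\\ \des(\si)\ge r}}q^{\inv(\si)}\Big),
\]
where $\des(\si)$ is the number of descents of $\si$.
\end{cor}

\begin{proof}
Give a path $(\pp,\si)$ on $[n]$ with $k$ horizontal steps the weight $q^{\inv(\si)}s^k\lambda^n/[n]_q!$ in $K=\QQ(q)[s][[\lambda]]$. Let $\phi(\xi)$ be the total weight, over all $n\ge1$, of the paths whose non-horizontal steps are encoded by $\xi$. The paths encoded by $\xi0\zeta$ or $\xi1\zeta$ are, in a unique way, the products $PQ$ with $P$ encoded by $\xi$ and $Q$ by $\zeta$. When the label set of $P$ ranges over the $m$-subsets of $[n]$, the inversions between $P$ and $Q$ are counted by $\binom nm_q$. Hence $\phi$ satisfies \eqref{eq:mult}.

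Let $W_{m,j}$ be the total weight of the paths with $m$ plateaus and $j$ flaws, with $W_{0,0}=1$. By Theorem~\ref{thm:exp}, the series $\sum_{r,j}W_{2r,j}x^rt^j$ is the product of a series in $x$ and a series in $tx$, both with constant term $1$. This gives
\[
W_{m,j}=W_{2j,j}\,W_{m-2j,0}
\]
for even $m\ge2j$. The identity extends to odd $m$, because \eqref{eq:mult} with $\zeta$ empty gives $W_{2r+1,j}=W_{2r,j}W_{1,0}$. A path with $2j$ plateaus has $j$ flaws if and only if it is negative. Summing over $m$ and extracting the coefficient of $\lambda^n/[n]_q!$ thus proves the first claim.

Now set $s=0$. Replacing each label $i$ by $2j+1-i$ exchanges the negative and the positive permutations of $[2j]$, and changes $\inv$ into $\binom{2j}{2}-\inv$. This proves \eqref{eq:q}. The last two formulas are the relation $W_{2r+1,0}=W_{2r,0}W_{1,0}$ and the case $t=0$ of Theorem~\ref{thm:exp}.
\end{proof}

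For example, the permutations of $[4]$ with one flaw are $2134$, $3124$, $4123$, $1432$, $2431$ and $3421$, and indeed $q+q^2+2q^3+q^4+q^5=q\binom42_q$. After division by $[n]_q!$, Corollary~\ref{cor:inv} gives the exact law of the number of flaws of a Mallows permutation, the model considered in \cite{Fang}.

\medskip
A stationary sequence of random variables is \emph{one-dependent} if the terms before any given index are independent of the terms after it. The steps of the simple random walk, and those of a uniform or Mallows permutation, are of this kind. We can now say exactly which such walks obey the arcsine law.

\begin{cor}\label{cor:dep}
Let $(X_i)_{i\ge1}$ be a stationary one-dependent sequence with values $\pm1$, and let $S_n=X_1+\cdots+X_n$. Let $2N_r$ be the number of steps below the axis among the first $2r$ steps of this walk. Then
\[
\sum_{r\ge0}\mathbb E\big[t^{N_r}\big]x^r=\exp\Big(\sum_{r\ge1}\frac{x^r}{r}\big(\mathbb P(S_{2r-1}>0)+t^r\,\mathbb P(S_{2r-1}<0)\big)\Big).
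\]
One has $\mathbb P(N_r=j)=\al_{r,j}$ for all $0\le j\le r$ if and only if the sequences $(X_i)$ and $(-X_i)$ have the same law.
\end{cor}

\begin{proof}
Let $\phi(\xi)$ be the probability that the first $|\xi|$ steps are encoded by $\xi$. This weight is multiplicative, and the formula is Theorem~\ref{thm:exp}. Since $\sum\al_{r,j}x^rt^j=(1-x)^{-1/2}(1-tx)^{-1/2}$, the arcsine law holds for all $r$ if and only if $\phi_r^+=\phi_r^-=1/2$ for all $r$. This is the case for a symmetric sequence.

Suppose that the sequence is not symmetric. Let $\xi^c$ be obtained from $\xi$ by exchanging $0$ and $1$, let $\delta(\xi)=\phi(\xi)-\phi(\xi^c)$, and let $m\ge1$ be the least length at which $\delta$ is not identically zero. On words of length $m$, \eqref{eq:mult} gives $\delta(\xi0\zeta)+\delta(\xi1\zeta)=0$. Thus $\delta(\xi)=(-1)^{\|\xi\|}\delta(0^m)$ for $|\xi|=m$, and $\delta(0^m)\ne0$. Since $\delta(1^m)=-\delta(0^m)$, the length $m$ is odd, say $m=2r-1$. Then
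\[
\phi_r^--\phi_r^+=\delta(0^m)\sum_{i=0}^{r-1}(-1)^i\binom{2r-1}{i}=(-1)^{r-1}\binom{2r-2}{r-1}\delta(0^m)\neq0. \qedhere
\]
\end{proof}

Our last corollary uses the full generality of sign rules. Sparre Andersen's arcsine law is the case of translations.

\begin{cor}
Let $g_1,\ldots,g_r$ be random increasing homeomorphisms of $\mathbb R$, whose joint law is unchanged by permuting them and by inverting any of them. Let $Y_i=g_i\circ\cdots\circ g_1(0)$, and assume that $\mathbb P(Y_i=0)=0$ for $i=1,\ldots,r$. Then the probability that exactly $j$ of $Y_1,\ldots,Y_r$ are negative is $\al_{r,j}$.
\end{cor}

\begin{proof}
For a signed word $w=w_1\ldots w_m$ on $[r]$, put $g_w=g_{w_m}\circ\cdots\circ g_{w_1}$, where $g_{\bar a}=g_a^{-1}$. Almost surely $g_w(0)\ne0$ for all non-empty $w$. The maps are increasing and satisfy $g_{\bar w}=g_w^{-1}$ and $g_{uv}=g_v\circ g_u$, so the sign of $g_w(0)$ is a sign rule. By the invariance assumption, $\mathbb P(\nu(w)=j)$ is the same for all $w\in\mW([r])$. By Corollary~\ref{cor:arcsine}, its average over $w$ is $\al_{r,j}$.
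\end{proof}

Two questions remain open. Our proof of Corollary~\ref{cor:inv} is not bijective, and a natural bijection preserving inversions is still to be found. We also do not know whether the number of flips made by $\Theta$, which is linear on average, is polynomial in the worst case.

\end{document}
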